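\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\title{Quantum Holonomy and BRST Reduction\\ of Star Products without Properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\id}{{\mathsf{id}}}
\newcommand{\tr}{\mathop{\mathsf{tr}}}
\newcommand{\ad}{\mathop{\mathrm{ad}}}
\newcommand{\prol}{\mathop{\mathrm{prol}}}
\newcommand{\Fr}{\mathop{\mathrm{Fr}}}
\newcommand{\qres}{\boldsymbol{\iota}^*}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\fn}{[[\nu]]}

\newenvironment{proof}{\small{\sc Proof:}}{{\hspace*{\fill}$\square$}\par\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Bordemann, Herbig and Waldmann proved that the BRST reduction of a strongly
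invariant star product at a regular value of the momentum map is consistent
if the group action is proper. We replace properness by the existence of an
invariant connection and of a reduced phase space. We prove consistency for
every strongly invariant star product if there is one constraint, for
Fedosov's star product if the Lie algebra is abelian, and for the Weyl--Moyal
product of a flat connection if the Lie algebra is arbitrary. In these cases
the BRST cohomology is undeformed in all ghost numbers. The only obstruction
is a quantum holonomy along the orbits, which we show to vanish by
Jacobson--Morozov degenerations and by reduction modulo a prime. An example
with two constraints shows that properness cannot simply be deleted from the
original theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is about the properness assumption in the BRST reduction of star
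products. We show that it can be removed in three general situations, and
that it cannot be removed altogether.

Let $J:M\to\g^*$ be an equivariant momentum map on a symplectic manifold, with
regular constraint surface $C=J^{-1}(0)$. Bordemann, Herbig and Waldmann
\cite{BHW} identified the quantum BRST cohomology with the Chevalley--Eilenberg
cohomology of a deformed representation of $\g$ on $C^\infty(C)[[\lambda]]$.
They call the reduction \emph{consistent} if the quantum invariants are a
deformation of the whole space $C^\infty(C)^\g$ of classical invariants. Their
main existence theorem \cite[Thm.~32]{BHW} states that a strongly invariant
star product reduces consistently if the action is proper. The proof uses an
equivariant prolongation of functions from $C$ to $M$.

For a non-proper action there is in general no such prolongation, even if the
reduced phase space is a manifold. The orbits in $C$ may close up while nearby
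orbits do not, and then most functions on the reduced space have no invariant
extension. An example is given in \cite[Sect.~3]{BHW}. The second criterion of
that paper, $H^1_{\rm CE}(\g,C^\infty(C))=0$ \cite[Thm.~34]{BHW}, fails in this
example too.

The later results known to us keep one of these two assumptions. Compactness
or properness is assumed in \cite{BHP,GW,Rei,EKS}, as it was in Fedosov's
earlier work \cite{Fed98}. The coisotropic reduction theorems of \cite{CF,AM}
require the first cohomology to vanish. Closest to our setting is Bordemann's
theorem \cite{Bor}, preceded in codimension one by \cite{Glo}: if the reduced
manifold exists and the characteristic class of the star product is basic on
$C$, then \emph{some} deformation of the vanishing ideal yields a reduced star
product. The BRST method, however, prescribes the ideal. Our counterexample in
Section~\ref{ExSec} satisfies Bordemann's condition and is not consistent.
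Anomalies of a single constraint are exhibited in \cite[Sect.~7]{BHW} and
\cite{ES}.

Assume that the reduced phase space exists as a manifold or an orbifold. Our
results are the following.
\begin{enumerate}
\item A strongly invariant star product reduces consistently if and only if
      every loop in an orbit with trivial classical holonomy has trivial
      quantum holonomy. The BRST cohomology is then undeformed in all ghost
      numbers, and the reduced star product is bidifferential
      (Proposition~\ref{Crit}).
\item Let the action preserve a symplectic connection $\nabla$. This is the
      assumption under which \cite{BHW} obtain strongly invariant star
      products in the first place. Then the reduction is consistent in each
      of the following cases (Theorem~\ref{Main}):
      \begin{itemize}
      \item $\dim\g=1$, for every strongly invariant star product;
      \item $\g$ abelian, for the Fedosov product of $\nabla$;
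      \item $\g$ arbitrary and $\nabla$ flat, for the Weyl--Moyal product of
            $\nabla$.
      \end{itemize}
      The stabilisers may be infinite and may vary from point to point, and
      the action need not integrate to a group action.
\item For the two-dimensional non-abelian Lie algebra there is a strongly
      invariant star product whose reduction is not consistent, although the
      action preserves a flat connection and the reduced manifold exists
      (Proposition~\ref{Counter}).
\end{enumerate}
Thus the dimension bound in the first case is sharp, and the third case does
not extend to all strongly invariant star products. We do not settle the case
of Fedosov's product for a non-abelian $\g$ and a curved connection.

Section~\ref{PrelSec} collects the known facts that we use. Section~\ref{HolSec}
introduces the quantum holonomy, and Section~\ref{GenSec} turns its vanishing
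into a question on formal power series. That question is answered in
Sections~\ref{AbSec} and~\ref{FlatSec}. The main theorem is assembled in
Section~\ref{MainSec} and is followed by the examples and some open problems.

\medskip\noindent
Notation: We put $\nu=\mathrm i\lambda$, so that
$[f,g]_*=\nu\{f,g\}+O(\nu^2)$, and $J_\xi=\langle J,\xi\rangle$. Functions are
complex-valued, star products are bidifferential, and symplectic connections
are torsion-free.

\section{Strongly invariant star products and their reduction}
\label{PrelSec}

Throughout, $(M,\omega,\g,J,C)$ is a Hamiltonian $\g$-space with regular
constraint surface: $\{J_\xi,J_\eta\}=J_{[\xi,\eta]}$, and $0$ is a regular
value of $J$. The orbits in $C$ are the leaves of a foliation of dimension
$\dim\g$. The star product $*$ is strongly invariant, that is,
$[J_\xi,f]_*=\nu\{J_\xi,f\}$ for all $f$, and the quantum momentum map is $J$
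itself. The quantum vanishing ideal $I$ of \cite[Defs.~16, 22]{BHW} is the left
ideal generated by
\[
   \tilde J_\xi=J_\xi+\nu\chi(\xi),\qquad \chi(\xi)=\tfrac12\tr\ad\xi .
\]
We use the following results \cite[Prop.~25, Lemmas 27, 28, Thm.~29]{BHW}.
\begin{itemize}
\item[(Q1)] There is a series of differential operators $S=\id+O(\nu)$ with
$S1=1$ such that $\qres f=(Sf)|_C$ has kernel $I$. Moreover $\qres\prol=\id$,
where near $C$ the map $\prol$ is the pull-back by a tubular projection.
\item[(Q2)] The formula $\varrho(\xi)\qres f=\qres\{J_\xi,f\}$ defines a
representation of $\g$ on $C^\infty(C)\fn$ by series of differential operators.
It deforms the classical representation.
\item[(Q3)] The quantum BRST cohomology $\boldsymbol H^\bullet_{\rm BRST}$ is
the Chevalley--Eilenberg cohomology of $\varrho$. In degree zero it is the
algebra $B/I$, where $B=\{f \mid \{J_\xi,f\}\in I\ \forall\xi\}$ is the
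idealiser of $I$.
\end{itemize}
Since $\qres$ is local, (Q1) also holds on open subsets and for Taylor series
at a point of $C$. Consistency means that $\boldsymbol H^0_{\rm BRST}$ is the
image of $C^\infty(C)^\g\fn$ under a series $\id+O(\nu)$ of linear maps.

Let $\nabla$ be a symplectic connection. A function is called \emph{affine} if
its Hamiltonian vector field preserves $\nabla$. By the Fedosov product of
$\nabla$ we mean the one with the standard normalisation and no additional
two-form. For flat $\nabla$ it is the Weyl--Moyal product in affine Darboux
charts. We need three of its properties, see \cite[Sects.~5.2, 5.8]{Fed96},
\cite{GR} and \cite[Sect.~3]{MN}.
\begin{itemize}
\item[(F1)] If $f$ is affine, then $[f,\cdot]_*=\nu\{f,\cdot\}$.
\item[(F2)] The Fedosov--Taylor series at a point $x$ is an algebra homomorphism
$\tau$ into the Weyl algebra $W=\mathbb C[[y]]\fn$, with the Moyal product
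$\circ$ of $\omega_x$. Modulo $\nu$ we have $\tau(f)=f(x)+df_x+O(y^2)$. For
fixed $\omega_x$, each coefficient of $\tau(f)$ is a universal polynomial in the
Taylor coefficients of $\omega$, $\nabla$ and $f$, and $\tau$ commutes with
linear symplectic changes of coordinates.
\item[(F3)] If $f$ is affine, $f(x)=0$ and $df_x=0$, then $\tau(f)$ is the
quadratic Taylor term of $f$. This is a special case of the formula
$\tau(f)=f+df+\frac12\nabla df-i_{X_f}r$ for affine $f$, where $r$ is
Fedosov's one-form.
\end{itemize}
These are identities between Taylor coefficients, and they hold for formal
power series over any field of characteristic zero. We shall also use the
following standard lemma.

\begin{lemma}\label{Reg}
Let $\mathbb F$ be a field and $A=\mathbb F[[y]]\fn$ an associative deformation
of $\mathbb F[[y]]$. Let $L$ be the left ideal generated by $b_1,\dots,b_t$.
Suppose that $[b_i,b_j]_*\in\nu L$ and that the classical limits $\bar b_i$
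form a regular sequence in the maximal ideal. Then $A/L$ has no $\nu$-torsion.
In particular $L$ contains no power of $\nu$.
\end{lemma}
\begin{proof}
Let $\nu a=\sum_i a_i*b_i$. Then $\sum_i\bar a_i\bar b_i=0$, so
$a_i=\sum_j a_{ij}*b_j+\nu a_i'$ with an alternating matrix $(a_{ij})$. Hence
$\nu a=\sum_{i<j}a_{ij}*[b_j,b_i]_*+\nu\sum_i a_i'*b_i\in\nu L$, and $a\in L$.
Finally $1\notin L$ because $\bar b_i(0)=0$.
\end{proof}

\section{Quantum holonomy}
\label{HolSec}

Let $\mathcal S_0$ be the sheaf of classically invariant smooth functions on
$C$, and $\mathcal S$ the sheaf of $\varrho$-invariant series. By (Q3),
$\mathcal S$ is a sheaf of algebras. A \emph{box} is a foliation chart
$U\cong D\times T$ of $C$, where $D$ is a ball and the sets $D\times\{t\}$ are
open pieces of orbits. We identify $T$ with the transversal $\{0\}\times T$.

\begin{lemma}\label{Box}
On a box the Chevalley--Eilenberg complex of $\varrho$ is exact in positive
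degrees, and every $u\in C^\infty(T)\fn$ has a unique extension
$e(u)\in\mathcal S(U)$. The map $e$ is a series of differential operators in
$t$ with coefficients in $C^\infty(U)$, and its leading term is the pull-back.
\end{lemma}
\begin{proof}
Write the differential as $\delta=\delta_0+\delta'$, where $\delta_0$ is the de
Rham differential along $D$ and $\delta'=O(\nu)$. Exactness follows order by
order from the Poincar\'e lemma. Let $k$ be the radial homotopy of $D$, regard
$u$ as a function on $U$, and put $f=(\id+k\delta')^{-1}u$. Then $f|_T=u$ and
$\delta f=k\delta_0\delta'f=-k\delta'\delta f$, whence $\delta f=0$. The formula
shows that $e(u)=f$ has the asserted form. If an invariant series vanishes on
$T$, its lowest term is constant along $D$ and hence zero. This gives
uniqueness.
\end{proof}

Let $\mathcal P$ be the pseudogroup of all compositions of local Hamiltonian
flows of the $J_\xi$ on $M$. Each $\varphi\in\mathcal P$ preserves $*$ and
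satisfies $\varphi^*\tilde J_\xi=\tilde J_{a\xi}$ for an inner automorphism $a$
of $\g$. So $\varphi^*$ preserves $I$ and $B$ and acts on local sections of
$\mathcal S$. For the flow $\varphi_s$ of $J_\xi$ and a section $f=\qres F$ of
$\mathcal S$ we have
$\frac{d}{ds}\qres\varphi_s^*F=\pm\qres\varphi_s^*\{J_\xi,F\}=0$. Thus
\begin{equation}\label{Flow}
   \varphi_s^*f=f\quad\text{as long as the flow lines stay in the domain of }f.
\end{equation}

Suppose that $\varphi$ maps a point $x$ of a transversal $T$ into a transversal
$T'$. Applying $\varphi$ and projecting to $T'$ in a box gives the classical
holonomy germ $h_\varphi:T\to T'$. The \emph{quantum holonomy} is
\[
   \hat h_\varphi u=(\varphi^*e(u))|_T .
\]
By (Q1) and Lemma~\ref{Box} it is a series of differential operators along
$h_\varphi$ with leading term $h_\varphi^*$. Both holonomies respect
composition. For $t\in T$ near $x$ we can compose $\varphi$ with a short flow
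that moves $\varphi(t)$ into $T'$. By (\ref{Flow}), the resulting element of
$\mathcal P$ induces the germs of $h_\varphi$ and $\hat h_\varphi$ at $t$.

\begin{definition}
The star product has no holonomy anomaly if $h_\varphi=\id$ implies
$\hat h_\varphi=\id$, as germs at $x$, for all $x\in C$ and
$\varphi\in\mathcal P$ with $\varphi(x)=x$.
\end{definition}
The two conditions say that $\varphi$ acts trivially on the stalks of
$\mathcal S_0$ and of $\mathcal S$, so they do not depend on the transversal.

\begin{definition}\label{Orb}
The reduced phase space exists if the orbit space $M_{\rm red}$ of $C$ is
Hausdorff and every point of $C$ lies on a connected transversal $T$ with the
following property: the holonomy germs between points of $T$ are exactly the
germs of a finite group $\Gamma$ of diffeomorphisms of $T$.
\end{definition}
Then $M_{\rm red}$ is a symplectic orbifold with charts $T/\Gamma$, and
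$C^\infty(M_{\rm red})=C^\infty(C)^\g$. The definition holds with trivial
$\Gamma$ if the orbits are the fibres of a submersion onto a manifold. By the
slice theorem it holds for proper actions of connected groups.

\begin{proposition}\label{Crit}
Suppose that the reduced phase space exists. The reduction is consistent if and
only if there is no holonomy anomaly. In that case
\begin{equation}\label{Cohom}
   \boldsymbol H^\bullet_{\rm BRST}\cong H^\bullet_{\rm CE}(\g,C^\infty(C))\fn
\end{equation}
as $\mathbb C\fn$-modules, and $\boldsymbol H^0_{\rm BRST}$ is
$C^\infty(M_{\rm red})\fn$ with a star product that is bidifferential in the
charts $T$.
\end{proposition}
\begin{proof}
Let the reduction be consistent, let $h_\varphi=\id$, and write
$\hat h_\varphi=\id+\nu^kY+\cdots$ near $x$ on a transversal as in
Definition~\ref{Orb}. By (\ref{Flow}), $\hat h_\varphi$ fixes the global quantum
invariants, so $Y$ annihilates $C^\infty(C)^\g|_T$. On the dense set where
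$\Gamma$ acts freely these functions have arbitrary germs. Hence $Y=0$.

Conversely, suppose that there is no anomaly. Then the germ $\hat h_\varphi$
depends only on the germ $h_\varphi$. So each $\gamma\in\Gamma$ defines an
operator $\hat\gamma=\gamma^*+O(\nu)$ on $C^\infty(T)\fn$, and these operators
compose like the $\gamma^*$. The average
\[
   \Phi_T=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\hat\gamma\,(\gamma^*)^{-1}
         =\id+O(\nu)
\]
satisfies $\hat\gamma\Phi_T=\Phi_T\gamma^*$. On the saturation of $T$ we define a
sheaf morphism $\mathcal S_0\fn\to\mathcal S$ as follows: move a germ to $T$ by
the classical action of some $\varphi\in\mathcal P$, apply $e\,\Phi_T$, and move
it back by the quantum action. The intertwining relation makes this independent
of $\varphi$.

Cover $C$ by such saturations, with morphisms $\Phi_i$. Choose a locally finite
subordinate partition of unity $\psi_i\in C^\infty(M_{\rm red})$ and put
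$\Phi f=\sum_i\Phi_i(\psi_if)$. On every transversal $\Phi$ is a series
$\id+O(\nu)$ of differential operators. So $\Phi:\mathcal S_0\fn\to\mathcal S$ is
an isomorphism of sheaves, which proves consistency. Replacing $\Phi$ by
$f\mapsto\Phi(f\,\Phi^{-1}1)$ we may assume $\Phi1=1$. The product
$\Phi^{-1}\qres(\prol\Phi u*\prol\Phi v)$ is associative and unital, it is
bidifferential by Lemma~\ref{Box} and (Q1), and its classical limit is the
reduced Poisson algebra.

Finally, by Lemma~\ref{Box} the quantum Chevalley--Eilenberg complex is a fine
resolution of $\mathcal S$. The classical complex with coefficients in
$C^\infty\fn$ is a fine resolution of $\mathcal S_0\fn$. The two sheaves are
isomorphic, so (\ref{Cohom}) follows from (Q3).
\end{proof}

\section{The generator of the holonomy}
\label{GenSec}

In this and the next two sections the action preserves a symplectic connection
$\nabla$. Fix $x\in C$ and $\varphi\in\mathcal P$ with $\varphi(x)=x$ and
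$h_\varphi=\id$. Let $\mathcal O=\mathbb C[[y]]$ be the ring of Taylor series in
normal coordinates at $x$. Put $A=\mathcal O\fn$, and let $(J)\subset\mathcal O$
be the ideal of $C$. Until the end of Section~\ref{FlatSec}, $I$ and $B$ denote
the quantum ideal and its idealiser in $A$. By (Q1) both are closed under
coefficientwise convergence, and $A/I$ has no $\nu$-torsion. We want to prove
\begin{equation}\label{Goal}
   \varphi^*F-F\in I\qquad\text{for all }F\in B .
\end{equation}
This gives $(\hat h_\varphi u)(x)=u(x)$ for all $u$. As we saw above, the germs
of $\hat h_\varphi$ at nearby points come from pairs $(x,\varphi)$ of the same
kind. So there is no holonomy anomaly once (\ref{Goal}) holds for all such pairs.

\begin{lemma}\label{Jordan}
There is an affine $H\in(J)$ with the following properties. The vector field
$N=\{H,\cdot\}$ is linear and nilpotent, it is a derivation of $*$, and it
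preserves the complex span of the $J_\xi$. If $\g$ is abelian, then $NJ_\xi=0$.
If $NB\subset I$, then (\ref{Goal}) holds.
\end{lemma}
\begin{proof}
Since $\varphi$ preserves $\nabla$, it is linear in normal coordinates. Let
$\varphi^*=\sigma\exp N$ be the Jordan decomposition. Both $\sigma$ and the
$\exp tN$ lie in the Zariski closure of the group generated by $\varphi^*$. Now
$\varphi^*$ preserves $\omega$, $\nabla$, $*$ and the span of the $J_\xi$. It
fixes each $J_\xi$ if $\g$ is abelian, and it acts trivially on
$(\mathcal O/(J))^\g$. At each order of the Taylor expansion these are
Zariski-closed conditions, so $\sigma$ and $\exp tN$ satisfy them too.

In particular $N=\{H,\cdot\}$ for an affine $H$ with $H(0)=0$. The class of $H$
lies in $(\mathcal O/(J))^\g$ and Poisson commutes with this algebra, which is
the algebra of Taylor series on a symplectic transversal. So the class is
constant, and $H\in(J)$.

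The projection $P$ of $A$ onto the fixed space of the semisimple map $\sigma$ is
a coefficientwise limit of polynomials in $\sigma$ that take the value $1$ at
$1$. Hence $P$ preserves $B$ and acts trivially on $(\mathcal O/(J))^\g$. So
every $F\in B$ satisfies $F\equiv PF+\nu F'$ modulo $I$, with $F'\in B$. By
iteration, $\sigma$ acts trivially on $B/I$. If $NB\subset I$, then $\exp N$ does
so as well.
\end{proof}

For a Fedosov product it is enough to show
\begin{equation}\label{GoalH}
   H\in I ,
\end{equation}
because then $\nu NF=H*F-F*H\in I$ for $F\in B$, by (F1).

We shall test such statements at the generic point of $C$. Let $K$ be an
algebraic closure of the field of fractions of the power series ring
$\mathcal O/(J)$, and let $b$ be the class of $y$ in $\mathcal O/(J)$. The
re-expansion
\[
   \mathcal O\to K[[y]],\qquad f(y)\mapsto f(b+y),
\]
is an injective ring homomorphism that commutes with partial derivatives. It
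carries $\omega$, $\nabla$ and $*$ to objects of the same kind over $K$, and it
preserves all the identities above. We denote the images by the same letters,
and write $A_K$, $I_K$, $B_K$ for the algebra, the ideal generated by the
$\tilde J_\xi$, and its idealiser. The image of $f\in\mathcal O$ vanishes at the
origin if and only if $f\in(J)$. The differentials of the constraints remain
independent at the origin, so Lemma~\ref{Reg} applies to $I_K$.

\begin{lemma}\label{Generic}
If $F\in A$ and $F\notin I$, then $I_K+A_K*F$ contains a power of $\nu$. In
particular $F\notin I_K$.
\end{lemma}
\begin{proof}
Dividing successively by the $\tilde J_\xi$ we get $F\equiv\nu^kg$ modulo $I$,
where the classical limit of $g$ is not in $(J)$. So $g$ is invertible in $A_K$.
\end{proof}

\section{Commuting constraints}
\label{AbSec}

We begin with a single constraint $J$, where the star product may be arbitrary.

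\begin{proposition}\label{One}
If $\dim\g=1$, then $NB\subset I$ for every strongly invariant star product.
\end{proposition}
\begin{proof}
By Lemma~\ref{Generic} it suffices to show that $N$ vanishes on $B_K/I_K$. Write
$H=Jv$ with $v\in\mathcal O$. Then $\{J,v\}=0$. Over $K$ we subtract from $v$ its
value at the origin. This changes $N$ by a multiple of $\{J,\cdot\}$, which
preserves $\nabla$ and $*$ and vanishes on $B_K/I_K$.

1. Suppose that $v$ is not constant on $C$. Then $dJ\wedge dv\neq0$ at the generic
point, so there are formal Darboux coordinates $(J,q,v,\theta,z)$. All series in
$v,\theta,z$ commute with $J$, so $B_K/I_K$ is a deformation of
$K[[v,\theta,z]]$. We have $Nv=Nz=0$ and $N\theta=\pm J\in I_K$. If the
derivation $N$ of $B_K/I_K$ were not zero, its lowest order in $\nu$ would be a
nonzero derivation of $K[[v,\theta,z]]$ that kills the coordinates. This is
impossible.

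2. Otherwise $H=J^2h$. If $h(0)=0$, the affine vector field $N$ has vanishing
one-jet and is therefore zero. If $h(0)\neq0$, put $u=J\sqrt{2h}$ and choose
Darboux coordinates $(u,q,z)$ in which $N=u\,\partial_q$. The kernel
$Z=K[[u,z]]\fn$ of $N$ is a subalgebra for $*$ and contains $J$. The image of $N$
is $uK[[y]]\fn$, so $J=Ng$ for some $g$. For $f\in Z$ the element $f*J=N(f*g)$
lies in both the kernel and the image, that is, in $uZ=JZ$. By successive
approximation, $Z*J=uZ$.

For $f\in Z$ we have $\{J,f\}\in uZ=Z*J\subset I_K$, so $Z\subset B_K$. Since $Z$
maps onto the classical invariants $K[[z]]$, it maps onto $B_K/I_K$. As $NZ=0$,
the claim follows.
\end{proof}

For several constraints we use the following statement, which needs no
regularity assumption. The map $\Pi$ in its proof is an analogue of the
Harish-Chandra projection.

\begin{proposition}\label{Null}
Let $*$ be the Fedosov product of a formal symplectic connection on $K[[y]]$.
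Let $f_1,\dots,f_n\in K[[y]]$ be affine, Poisson commuting, and zero at the
origin. Then the left ideal that they generate contains no power of $\nu$.
\end{proposition}
\begin{proof}
Let $V$ be the tangent space at the origin. We use normal coordinates and write
$f_a=\sum a_if_i$ for $a\in K^n$. Let $\mathcal D$ be the collection of the Taylor
series of $\omega$, of the Christoffel symbols and of the $f_i$. If $df_a(0)=0$,
then $Q_a=\{f_a,\cdot\}$ is a linear vector field. It belongs to
$\mathfrak{sp}(V)$ and annihilates $\mathcal D$.

1. \emph{Degeneration.} Suppose that some $Q_a$ has a nonzero nilpotent part
$e_1$. Then $e_1$ also annihilates $\mathcal D$. By the Jacobson--Morozov theorem
it belongs to an $\mathfrak{sl}_2$-triple $(e_1,h_1,e_1^-)$ in $\mathfrak{sp}(V)$.
Each Taylor coefficient of $\mathcal D$ is an $e_1$-invariant vector in a
finite-dimensional representation. It therefore has only $h_1$-weights $\ge0$,
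and its part of weight zero is invariant under the triple. So
$\mathcal D'=\lim_{t\to0}t^{h_1}\mathcal D$ exists. All our assumptions,
including that the coordinates are normal, are polynomial identities in the Taylor
coefficients, and $\omega(0)$ is unchanged. Hence $\mathcal D'$ satisfies them too.

We repeat this step with $\mathcal D'$. The new $Q_a$ commute with the triples
already chosen, so we can choose the next triple in their centraliser, which is
reductive. After $r$ steps the triples span a subalgebra $\mathfrak{sl}_2^{\,r}$
of $\mathfrak{sp}(V)$, so the process stops. The final data $\mathcal D^\infty$
are invariant under $\mathfrak{sl}_2^{\,r}$, and $Q_a^\infty$ is semisimple for
every $a$ in $\mathfrak a=\{a\mid df_a^\infty(0)=0\}$.

Grade $W$ by the weights of $(h_1,\dots,h_r)$, ordered lexicographically. Put
$\mu_a=\tau(f_a)$. By (F1) the $\mu_a$ commute. By (F2), applied at each step,
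$\mu_a$ has only weights $\ge0$, and its part of weight zero is the
Fedosov--Taylor series $\mu_a^\infty$ of $f_a^\infty$ for the data
$\mathcal D^\infty$.

2. \emph{Projection.} Split $V^*=U_-\oplus U_0\oplus U_+$ by the sign of the
weight. The spaces $U_\pm$ are isotropic and commute with $U_0$. Let $q_i$ and
$u_i$ be bases of $U_-$ and $U_+$, and let $W_0$ be the Weyl algebra of $U_0$.
Every $w\in W$ has a unique expansion
\[
   w=\sum_{\alpha,\beta}q^\alpha\circ w_{\alpha\beta}\circ u^\beta,
   \qquad w_{\alpha\beta}\in W_0 .
\]
Put $\Pi w=w_{00}$. If $w'$ has only weights $\ge0$, then
$w'-\Pi w'\in W\circ U_+$, and therefore $\Pi(w\circ w')=\Pi w\circ\Pi w'$ for all
$w$. It follows that the elements $b_a=\Pi\mu_a=\Pi\mu_a^\infty$ commute. It also
follows that it is enough to show that the left ideal of $W_0$ generated by the
$b_a$ contains no power of $\nu$.

3. \emph{No ordering constants.} Let $a\in\mathfrak a$. By (F3), $\mu_a^\infty$ is
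the quadratic Hamiltonian of $Q_a^\infty$. So $b_a$ is its component in $S^2U_0$
plus the constant $\pm\frac\nu2\tr(Q_a^\infty|_{U_+})$. Decompose
$V^*=\bigoplus_\rho\rho\otimes M_\rho$ into isotypic components for
$\mathfrak{sl}_2^{\,r}$. Every $\rho$ is self-dual, so every $M_\rho$ carries a
nondegenerate bilinear form that is invariant under $Q_a^\infty$. Thus
$Q_a^\infty$ has trace zero on $M_\rho$. As $U_+$ is a sum of copies of the
$M_\rho$, the constant vanishes.

4. \emph{Regularity.} Choose a basis $a_1,\dots,a_s$ of a complement of
$\mathfrak a$. Choose $a_{s+1},\dots,a_t\in\mathfrak a$ such that the $b_{a_i}$,
$i>s$, form a basis of $\{b_a\mid a\in\mathfrak a\}$. For $i\le s$ the classical
limit of $b_{a_i}$ begins with the linear form $df_{a_i}^\infty(0)$. These forms
are independent, and they lie in the joint kernel of the commuting semisimple maps
$Q_a^\infty$ on $U_0$. The invariant complement of this kernel has a Darboux basis
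$x_j,x_j'$ of eigenvectors. By step 3, the $b_{a_i}$ with $i>s$ are linearly
independent combinations of the products $x_jx_j'$. So the initial forms of
$\bar b_{a_1},\dots,\bar b_{a_t}$ are a regular sequence, and hence so are the
$\bar b_{a_i}$ themselves. Lemma~\ref{Reg} completes the proof.
\end{proof}

If $\g$ is abelian, we apply Proposition~\ref{Null} to $H$ and the $J_\xi$ at the
generic point. Lemma~\ref{Generic} then gives (\ref{GoalH}).

\section{Flat connections}
\label{FlatSec}

If $\g$ is not abelian, the constraints need not commute with $H$ and may have
negative weights, so the preceding argument does not apply. For a flat connection
we pass to positive characteristic instead. The identities (\ref{Frob}) below are
a form of the well-known compatibility of quantum momentum maps with the Frobenius
map, see \cite{BFG,BK}. It was applied to quantum reduction by reductive groups in
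\cite{BFG,Tik}.

\begin{proposition}\label{Flat}
If $\nabla$ is flat and $*$ is its Weyl--Moyal product, then $H\in I$ for every
Lie algebra $\g$.
\end{proposition}
\begin{proof}
The affine functions are the polynomials of degree at most two. They form the Lie
algebra of the algebraic group $\mathrm{Sp}(V)\ltimes\mathrm{Heis}(V)$, where $V$
is the complexified tangent space. We identify $\g$ with the span of the $J_\xi$.
For the facts on algebraic Lie algebras used below see \cite[\S7]{Borel}.

1. \emph{The algebraic hull.} Let $\s$ be the algebraic hull of
$\g+\mathbb CH+\mathbb C1$. By Chevalley's theorem a Lie algebra and its hull have
the same derived algebra, so $[\s,\s]\subset\g$. Put
$\chi(f)=\frac12\tr(\ad f|_\s)$ and $\tilde f=f+\nu\chi(f)$ for $f\in\s$. The
trace can be computed on any subspace that contains $[\s,\s]$, so this extends the
earlier notation. Since $H$ is nilpotent, $\tilde H=H$.

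Now pass to the generic point and extend the scalars of $\g$ and $\s$ to $K$. Put
\[
   \mathfrak m=\{f\in\s\mid f(0)=0\},\qquad
   \mathfrak i=\{f\in\mathfrak m\mid df(0)=0\}=\s\cap\mathfrak{sp}(V).
\]
Then $\mathfrak m$ contains $\g$ and $H$, and $\mathfrak i\cap\g=0$. Choose a
complement $\g'\supset\g$ of $\mathfrak i$ in $\mathfrak m$, and let $s=\dim\g'$.
The Jacobian of a complex basis of $\s$ has rank $s$ at the generic point, so its
minors of size $s+1$ belong to $(J)$. Hence all elements of $\s$ are constant on
the smooth formal subscheme $\{\g'=0\}$. In other words, $\mathfrak m$ lies in the
ideal of $K[[y]]$ generated by $\g'$.

The subalgebra $\mathfrak i$ is algebraic and meets $[\s,\s]+K1$ trivially. In the
Lie algebra of a connected commutative linear algebraic group, every algebraic
subalgebra has an algebraic complement. So there is an algebraic ideal
$\mathfrak k\supset[\s,\s]+K1$ with $\s=\mathfrak k\oplus\mathfrak i$. Put
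$\mathfrak l=\mathfrak k\cap\mathfrak m$. Then $[\s,\s]\subset\mathfrak l$ and
$\mathfrak m=\mathfrak l\oplus\mathfrak i$. A basis $l_1,\dots,l_s$ of
$\mathfrak l$ has independent differentials at the origin, so it generates the same
ideal of $K[[y]]$ as $\g'$. Complete it by linear forms to formal coordinates
$(l,w)$.

Let $L$ be the left ideal generated by the $\tilde l_i$. Since $\chi$ vanishes on
$[\s,\s]$, Lemma~\ref{Reg} applies to $L$, and $\s$ lies in the idealiser of $L$.
We claim that
\begin{equation}\label{Claim}
   \tilde f\in L\qquad\text{for all }f\in\mathfrak i .
\end{equation}
Granting this, $L$ contains $H$ and all $\tilde J_\xi$ but no power of $\nu$, so
$H\in I$ by Lemma~\ref{Generic}.

2. \emph{The first order.} Call an element \emph{integral} if it is semisimple with
integer eigenvalues on $V$. An algebraic Lie algebra is spanned by its nilpotent and
its integral elements. So suppose that (\ref{Claim}) fails for a nilpotent or
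integral $f$. Successive division by the $\tilde l_i$ gives
\begin{equation}\label{Defect}
   \tilde f\equiv\nu^kg\pmod L,\qquad g=g_0+O(\nu)\in K[[w]]\fn,
   \quad g_0\neq0,\quad k\ge1 .
\end{equation}
Write $f=\sum h_il_i$, where $h_i(0)=0$. Modulo $L$ we have
\[
   \tilde f\equiv\nu\Big(\chi(f)-\tfrac12\sum_i\{h_i,l_i\}
                 -\sum_i\chi(l_i)h_i\Big)+O(\nu^2).
\]
The linear part of $\{f,l_j\}$ shows that $(\{h_i,l_j\}(0))$ is the matrix of
$\ad f$ on $\mathfrak l$, whose trace is $2\chi(f)$. Hence $g_0(0)=0$ if $k=1$.

3. \emph{Reduction modulo $p$.} Fix a basis of $\mathfrak k$ that consists of
nilpotent and integral elements. For each of these elements, and for $f$, choose
affine Darboux coordinates $(q_i,u_i)$ as follows. An integral element takes the
form $\sum m_iq_iu_i$ with $m_i\in\mathbb Z$, and its value of $\chi$ lies in
$\frac12\mathbb Z$. A nilpotent element has $\chi=0$ and lies in the nilpotent Lie
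algebra $\mathfrak n$ spanned by $1$, the coordinates, the $u_iu_j$, and the
$u_iq_j$ with $i<j$.

The chosen bases, their structure constants and the changes of coordinates and
bases are all defined over a finitely generated ring $R\subset K$. We adjoin to $R$
the inverses of $2$, of the Jacobian determinant of $(l,w)$ at the origin, and of a
nonzero coefficient of $g_0$. Then $R[[y]]=R[[l,w]]$. The Moyal product is defined
over $\mathbb Z[\frac12]$, so the division that led to (\ref{Defect}) takes place
over $R$. Reduce modulo a maximal ideal whose residue field $\mathbb F$ has
characteristic $p$ greater than $k+1$ and greater than the nilpotency class of
$\mathfrak n$. By Lemma~\ref{Reg}, the module $E=\mathbb F[[y]]\fn/L$ has no
$\nu$-torsion. Moreover $E/\nu E=\mathbb F[[w]]$.

Let $\Fr a$ be the pointwise $p$-th power of $a\in\mathbb F[[y]]$. Moyal
multiplication by $\Fr a$ is pointwise multiplication, so $\Fr$ is a ring
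homomorphism into the centre. For each of the chosen elements $a$ we have
\begin{equation}\label{Frob}
   \Fr a=a^{*p}\quad(a\text{ nilpotent}),\qquad
   \Fr a=a^{*p}-\nu^{p-1}a\quad(a\text{ integral}).
\end{equation}
The first identity is clear for the monomials spanning $\mathfrak n$, which are
products of commuting coordinates. It extends to $\mathfrak n$ by Jacobson's formula
\cite[Ch.~V.7]{Jac}, according to which $(a+b)^{*p}-a^{*p}-b^{*p}$ is a combination
of iterated commutators of length $p$. The second identity follows from
$(q\partial_q)^p-q\partial_q=q^p\partial_q^p$, because $a\mapsto a^{*p}-\nu^{p-1}a$
is $\mathbb F_p$-linear on commuting elements and vanishes on $\nu\mathbb F_p$.

4. \emph{Comparison of orders.} We compute the $\nu$-adic order of the class of
$\Fr f$ in $E$ in two ways.

A basis element $a$ of $\mathfrak k$ has the class $a(0)-\nu\chi(a)$ in $E$. By
(\ref{Frob}), the central element $\Fr(a-a(0))$ acts on $E$ by $0$ or by
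$-\nu^{p-1}a(0)$. So each $\Fr l_i$ acts by a scalar in $\nu^{p-1}\mathbb F$. Expand
$f$ in the coordinates $(l,w)$ and apply $\Fr$. The class of $\Fr f$ becomes a power
series in $\nu^{p-1}$ with coefficients in $\mathbb F[[w^p]]$. Its order is therefore
infinite or a multiple of $p-1$.

On the other hand, $g$ lies in the idealiser of $L$, since $E$ has no $\nu$-torsion.
By (\ref{Defect}) and (\ref{Frob}), the class of $\Fr f$ is
\[
   \nu^{kp}g^{*p}\quad(f\text{ nilpotent}),\qquad
   \nu^{kp}g^{*p}-\nu^{p-1+k}g\quad(f\text{ integral}).
\]
The first has order $kp$. The second has order $p-1+k$. This is clear for $k\ge2$,
and for $k=1$ it holds because $g_0\neq0$ and $g_0(0)=0$ imply $g_0^p-g_0\neq0$.
Both orders are congruent to $k$ modulo $p-1$, and $0<k<p-1$. This contradiction
proves (\ref{Claim}).
\end{proof}

\section{Reduction without properness}
\label{MainSec}

We can now state the main theorem. Its case (a) contains the consistency statement
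of \cite[Thm.~32]{BHW}. The other three cases allow infinite stabilisers.

\begin{theorem}\label{Main}
Let $(M,\omega,\g,J,C)$ be a Hamiltonian $\g$-space with regular constraint surface,
and let $*$ be a strongly invariant star product, with quantum momentum map $J$.
Assume one of the following.
\begin{itemize}
\item[(a)] The action comes from a connected Lie group whose stabilisers on $C$ are
           finite.
\item[(b)] $\dim\g=1$, and the action preserves a symplectic connection.
\item[(c)] $\g$ is abelian, and $*$ is the Fedosov product of an invariant symplectic
           connection.
\item[(d)] $*$ is the Weyl--Moyal product of an invariant flat symplectic connection.
\end{itemize}
Then there is no holonomy anomaly. If the reduced phase space exists in the sense of
Definition~\ref{Orb}, then the following hold.
\begin{enumerate}
\item The quantum reduction is consistent.
\item $\boldsymbol H^k_{\rm BRST}\cong H^k_{\rm CE}(\g,C^\infty(C))[[\lambda]]$ as
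      $\mathbb C[[\lambda]]$-modules, for all $k$.
\item The algebra $\boldsymbol H^0_{\rm BRST}$ is $C^\infty(M_{\rm red})[[\lambda]]$
      with a bidifferential star product.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\varphi(x)=x$ and $h_\varphi=\id$. In case (a) the germ $\varphi$ has finite
order, hence so has $\hat h_\varphi$. A series $\id+O(\nu)$ of finite order is the
identity. In the other cases we use Lemma~\ref{Jordan}. Its condition $NB\subset I$
is Proposition~\ref{One} in case (b). In cases (c) and (d) it follows from
(\ref{GoalH}), which we proved in Sections~\ref{AbSec} and~\ref{FlatSec}. So
(\ref{Goal}) holds, and there is no anomaly. The remaining statements are
Proposition~\ref{Crit}.
\end{proof}

\begin{remark}
A star product of Vey type determines a symplectic connection, which is preserved by
all its symmetries \cite{GR}. For such products, case (b) therefore needs no
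assumption on the action beyond the existence of the reduced phase space.
\end{remark}

\section{A non-proper example and a counterexample}
\label{ExSec}

Consider first the example of \cite[Sect.~3]{BHW}: $M$ is $T^*T^2$ without its zero
section, and $J=\frac12(p_1^2-p_2^2)$. The orbits in $C$ are circles, and
$M_{\rm red}$ is a manifold. The invariant functions on $M$ depend only on the
momenta, so there is no equivariant prolongation. Also
$H^1_{\rm CE}(\g,C^\infty(C))\neq0$. Neither existence theorem of \cite{BHW} applies.
But the flow preserves the standard flat connection, so by Theorem~\ref{Main}(b)
every strongly invariant star product on $M$ reduces consistently.

With a second constraint this is no longer true.

\begin{proposition}\label{Counter}
There is a Hamiltonian action of the $ax+b$ group with regular constraint surface and
a reduced manifold which preserves a flat symplectic connection, together with a
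strongly invariant star product of Vey type whose reduction is not consistent.
\end{proposition}
\begin{proof}
Let $M=\mathbb R^2\times\{p_1>0\}\subset\mathbb R^2\times T^*T^2$, with coordinates
$(x,u,q_1,q_2,p_1,p_2)$ and $\{x,u\}=\{q_i,p_i\}=1$. Put
\[
   J_1=u,\qquad J_2=xu+p_1p_2 .
\]
Then $\{J_2,J_1\}=J_1$, and the flows are complete and affine. The constraint surface
$C=\{u=p_2=0\}$ is regular. Its orbits are the $(x,q_2)$-cylinders, and $M_{\rm red}$
has the coordinates $(q_1,p_1)$.

Let $\circ$ be the Weyl--Moyal product. For $t\in\mathbb R$ put
$S_t=\exp(t\nu\,\partial_x\partial_u)$ and $f*_tg=S_t(S_t^{-1}f\circ S_t^{-1}g)$. This
star product is of Vey type. It is strongly invariant, because $S_t$ commutes with the
action and changes the $J_i$ only by constants.

We have $\tilde J_1=u$ and $\tilde J_2=J_2+\frac\nu2$, and so
$S_t^{-1}\tilde J_2=x\circ u+p_1p_2-t\nu$. Hence $S_t^{-1}I$ is the left ideal for
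$\circ$ generated by $u$ and $Z=p_2-t\nu/p_1$. Every class modulo this ideal has a
unique representative $f=f_0+\nu f_1+\cdots$ that is independent of $u$ and $p_2$. The
commutator $[Z,f]_\circ$ is again independent of $u$ and $p_2$, so it vanishes if $f$
is in the idealiser. Its two lowest orders give
\[
   \partial_{q_2}f_0=0,\qquad
   \partial_{q_2}f_1=-t\,p_1^{-2}\,\partial_{q_1}f_0 .
\]
Integration over the $q_2$-circle yields $t\,\partial_{q_1}f_0=0$. For $t\neq0$ the
classical invariant $\mathrm e^{\mathrm iq_1}$ therefore has no quantum deformation.
\end{proof}

For $t=0$ the reduction is consistent by Theorem~\ref{Main}(d). Here the ordering
constant in $x\circ u=xu+\frac\nu2$ is cancelled exactly by the term $\nu\chi$ that
comes from the BRST charge. The same computation on the factor $\{p_1>0\}$ alone, with
the single constraint $p_1p_2-t\nu$, shows that in cases (b), (c) and (d) the quantum
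momentum map may not be shifted by a constant of order $\lambda$.

\section{Outlook and open problems}

Proposition~\ref{Counter} disproves the statement obtained from \cite[Thm.~32]{BHW} by
replacing properness with an invariant connection and a reduced manifold. Two weaker
statements remain open.

The first is that the Fedosov product of an invariant connection never has a holonomy
anomaly. This would unite cases (c) and (d), and by Section~\ref{GenSec} it would
follow from (\ref{GoalH}). The proof of Proposition~\ref{Flat} does not extend as it
stands, since it uses the star product up to order $kp$, where Fedosov's recursion may
have denominators divisible by $p$.

The second is that case (c) holds for every strongly invariant star product. The
difficulty lies in step 3 of the proof of Proposition~\ref{Null}: without (F3), the
Hamiltonians of the semisimple elements $Q_a^\infty$ may acquire constants, as $xu$
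does in the counterexample.

\end{document}
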